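\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\half}{\tfrac12}
\newcommand{\lmod}{\backslash}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\LO}{LO}
\DeclareMathOperator{\FO}{FO}
\DeclareMathOperator{\pr}{pr}
\let\Re\undefined
\DeclareMathOperator{\Re}{Re}

\begin{document}

\title[Maximal poles and lowest occurrence]
{Maximal poles and lowest occurrence for unitary groups:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
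A theorem of C.~Wu states that the maximal pole of the Eisenstein series
induced from $\chi\otimes\sigma$ determines the lowest occurrence of a
cuspidal representation $\sigma$ of a unitary group in the theta
correspondence. We prove the lower bound for the lowest occurrence by one
Maass--Selberg relation, without period integrals. The upper bound is false
in general, already for the trivial representation of a definite
$\mathrm{U}(3)$. We prove it when one $L$-value is non-zero, and we show that
the equivalence holds for every $\sigma$ if $\GL_1$ is replaced by $\GL_a$
with $2a>\dim X$, where $X$ is the underlying space.
\end{abstract}
\maketitle

\section*{Introduction}

Poles of Eisenstein series have served to detect non-zero theta lifts since
the work of Kudla and Rallis \cite{KR94} and of M\oe glin \cite{Moe97}. The
orthogonal case was developed in \cite{GJS09}. The unitary case, which is our
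subject, was developed in \cite{JW16,Wu22}.

Let $E/F$ be a quadratic extension of number fields, $X$ a skew-Hermitian
space of dimension $n$ over $E$, and $\sigma$ an irreducible cuspidal
representation of its unitary group $G(X)$. Fix a conjugate self-dual
automorphic character $\chi$ of $\A_E^\times$. Two invariants are attached to
these data. One is the lowest occurrence index
$\LO(\sigma)=\LO_{\psi,\chi}(\sigma)$, the least dimension of a Hermitian
space to which $\sigma$ has a non-zero theta lift. The other is the maximal
(that is, largest real) pole of the Eisenstein series $E(g,f_s)$ induced from
$\chi|\ |^s\otimes\sigma$, as the section $f_s$ varies. The main theorem of
\cite{Wu22} asserts that
\begin{equation}\label{eq:W}\tag{W}
 s_0\text{ is the maximal pole}\iff \LO(\sigma)=n+1-2s_0 .
\end{equation}

Our aim was a simpler proof of \eqref{eq:W}. We do not prove it at this
strength, because \emph{it is false as stated}. We prove the following
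corrected form, and we give a counterexample to the original.

\begin{thm}\label{thm:A}
\leavevmode
\begin{enumerate}
\item If the first occurrence of $\sigma$ in some Witt tower is in dimension
$n+1-2s_0$ and $s_0\ne0$, then $s_0$ is a pole of $E(g,f_s)$.
\item Let $s_0>0$ be the maximal pole. Then $\LO(\sigma)\ge n+1-2s_0$.
Equality holds provided that
\begin{equation}\label{eq:NV}\tag{$*$}
 L^S(s_0+1,\sigma\times\chi^{-1})\neq0
 \quad\text{for all large finite sets of places $S$.}
\end{equation}
Here a pole counts as a non-zero value.
\item If moreover $s_0>\half(n-3)$, then \eqref{eq:NV} is also necessary for
equality.
\end{enumerate}
\end{thm}

Condition \eqref{eq:NV} holds whenever the Euler product converges absolutely
for $\Re s>1$. Thus \eqref{eq:W} is true, for $s_0>0$, if $\sigma$ is
tempered at almost all places or, by \cite{JS81}, if $\sigma$ has a generic
Arthur parameter. The point $s_0=0$ has to be excluded in (1), since the
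Eisenstein series is holomorphic there.

\begin{thm}\label{thm:B}
Let $E/F=\QQ(\sqrt{-7})/\QQ$, let $X=E^3$ with the form
$\sqrt{-7}\sum x_i\bar y_i$, and let $\sigma$ be the trivial representation.
There is a character $\chi$ such that $E(g,f_s)$ has a pole at $s=\half$ and
$\LO(\sigma)\ge5$.
\end{thm}

In this example the maximal pole is positive, while the number $s_0$ defined
by $\LO(\sigma)=4-2s_0$ is negative. So both implications in \eqref{eq:W}
fail. We have not decided whether the implication from right to left can fail
with $s_0>0$. An equivalence valid for all $\sigma$ is obtained from the
Eisenstein series $E_a(g,f_s)$ induced from the representation
$\chi(\det)|\det|^s\otimes\sigma$ of $\GL_a(\A_E)\times G(X)(\A_F)$.

\begin{thm}\label{thm:C}
Let $a\ge\half(n+1)$ and $s_0>0$. Then $s_0+\half(a-1)$ is the maximal pole
of $E_a(g,f_s)$ if and only if $\LO(\sigma)=n+1-2s_0$.
\end{thm}

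The part of \eqref{eq:W} that is proved in \cite{Wu22} itself is the lower
bound for $\LO(\sigma)$, and we know of no later simplification. That proof
obtains periods of $\sigma$ from non-singular Fourier coefficients. It then
integrates a truncated Eisenstein series over a subgroup, and has to evaluate
and bound the contributions of four families of orbits. We lift the first
occurrence back to the group on which $E(g,f_s)$ lives and integrate over the
whole group. There is a single orbit, and convergence is immediate. This
argument, in Sec.~\ref{sec:short}, replaces everything that Sections~3--5 of
\cite{Wu22} contribute to \eqref{eq:W}. It does not recover the results on
periods proved there.

The upper bound is quoted in \cite{Wu22} from \cite[Theorem~3.1]{JW16}, and
the error lies in that earlier paper; see Remark~\ref{rmk:error}. Its proof
first moves the pole from $a=1$ to large $a$. We omit this step and apply the
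doubling integral directly for any given $a$. No result of \cite{JW16} or
\cite{Wu22} is used in our proofs.

Several of the ideas are not ours. The constant term of a theta lift was
computed by Rallis \cite{Ral84}, and for unitary groups in \cite{Wu13}. The
link between lifts above the first occurrence and the residual spectrum goes
back to \cite{Moe97}; see also \cite{Gan23} and, for a recent use,
\cite[Sec.~5]{HK26}. Lemma~\ref{lem:MS} is a form of the classical
Maass--Selberg relation. The extended doubling integral and its combination
with the Siegel--Weil formula are due to M\oe glin, and were adapted to
unitary groups in \cite{Wu13,JW16}. Apart from the explicit range of $a$,
Theorem~\ref{thm:C} is implicit in those papers. Lemma~\ref{lem:span} is
modelled on the local non-vanishing argument of \cite{KR90}.

The article is arranged as follows. Sections~\ref{sec:notation} and
\ref{sec:recall} fix notation and state the results that we quote. In
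Sec.~\ref{sec:main} we prove Theorem~\ref{thm:A}(1), and we reduce the other
positive results to two propositions on the doubling integral. This integral
is computed in Sec.~\ref{sec:comp}, and its local factors are estimated in
Sec.~\ref{sec:conv}. The counterexample is in Sec.~\ref{sec:example}.

\section{Notation and Preliminaries}\label{sec:notation}

Put $\A=\A_F$ and $[G]=G(F)\lmod G(\A)$, and let $|\ |$ be the absolute value
of $\A_E$. Write $\chi|_{\A^\times}=\varepsilon_{E/F}^{\epsilon_\chi}$ with
$\epsilon_\chi\in\{0,1\}$. Groups act on the left. Let
$X_a=\ell_a\oplus X\oplus\ell_a^*$ be the sum of $X$ and $a$ hyperbolic
planes. The stabiliser $Q_a$ of $\ell_a$ has unipotent radical $N_a$ and Levi
factor $R_{E/F}\GL_a\times G(X)$, and $m_a(x)$ denotes the element of the
first factor acting on $\ell_a$ by $x$. We fix good maximal compact subgroups
of all groups, compatibly with orthogonal sums at the archimedean places and
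at almost all finite places. That of $G(X_a)(\A)$ is denoted by $K$.

\subsection{Eisenstein series}

Let $\cA_a(s,\chi,\sigma)$ be the space of $K$-finite functions $f$ on
$N_a(\A)Q_a(F)\lmod G(X_a)(\A)$ such that
\[
 f(m_a(x)g)=\chi(\det x)|\det x|^{s+(n+a)/2}f(g)
\]
and such that $h\mapsto f(hk)$ lies in $\sigma$ for each $k\in K$. We also
view $f$ as a $\sigma$-valued function on $K$. A section $f_s$ is
\emph{standard} if its restriction to $K$ does not depend on $s$. It is
\emph{holomorphic} if it is a finite combination of standard sections with
holomorphic coefficients. The series
\[
 E_a(g,f_s)=\sum_{\gamma\in Q_a(F)\lmod G(X_a)(F)}f_s(\gamma g)
\]
continues meromorphically. We say that $E_a$ has a pole at a point if this
happens for some holomorphic, or equivalently some standard, section.

For $a=1$ we write $E(g,f_s)$ and put $\rho=\half(n+1)$. We use the following
general facts \cite[I.2.13, II.1.7, IV.1.11, IV.3]{MW95}. The constant term
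along $Q_1$ is $f_s+M(s)f_s$, where
\[
 M(s)f_s(g)=\int_{N_1(\A)}f_s(w_0^{-1}ug)\,du
\]
lies in $\cA_1(-s,\chi,\sigma)$ and $w_0$ exchanges $\ell_1$ and $\ell_1^*$.
In particular $M(s)f_s$ is holomorphic wherever $E(\cdot,f_s)$ is. The poles
in $\Re s>0$ are simple. Write $g=u\,m_1(t_g)hk$ for the Iwasawa
decomposition. For large $c$, the truncation
\[
 \Lambda^cE(g,f_s)=E(g,f_s)-
 \sum_{\substack{\gamma\in Q_1(F)\lmod G(X_1)(F)\\ |t_{\gamma g}|>c}}
 (f_s+M(s)f_s)(\gamma g)
\]
is rapidly decreasing, locally uniformly in $s$ away from the poles of
$E(\cdot,f_s)$.

We denote by $L^S(s,\sigma\times\chi^{-1})$ the partial $L$-function of the
standard base change of $\sigma$, twisted by $\chi^{-1}$. Since $\sigma$ is
unitary, its spherical functions are bounded. Its Satake eigenvalues at a
place $w$ of $E$ therefore have absolute value at most $q_w^{(n-1)/2}$
\cite[Sec.~4.7]{Mac71}. Hence
\begin{equation}\label{eq:abs}
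 L^S(s,\sigma\times\chi^{-1})\ne0,\infty\qquad\text{for }\Re s>\half(n+1).
\end{equation}

\subsection{Theta lifts and occurrence indices}

Fix a non-trivial character $\psi$ of $F\lmod\A$. Let $Y$ be a Hermitian
space with $\dim Y\equiv\epsilon_\chi\pmod 2$. The Weil representation
$\omega$ of $G(X)(\A)\times G(Y)(\A)$ is formed with $\psi$, with $\chi$ for
the splitting over $G(X)$, and with a fixed auxiliary character for the
splitting over $G(Y)$. The same characters are used for each $X_a$.

Let $\cS_{X,Y}$ be the space of smooth vectors that are polynomial in the
Fock model at the archimedean places. It is dense, so it detects the
non-vanishing of theta lifts. For $\Phi\in\cS_{X,Y}$, with theta series
$\theta_{X,Y}(h,y,\Phi)$, and for cusp forms $\varphi$ on $G(X)$ and $\xi$ on
$G(Y)$, put
\begin{align*}
 \theta^Y(y,\varphi,\Phi)&=\int_{[G(X)]}\theta_{X,Y}(h,y,\Phi)
   \overline{\varphi(h)}\,dh,\\
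 \theta^X(h,\xi,\Phi)&=\int_{[G(Y)]}\theta_{X,Y}(h,y,\Phi)
   \overline{\xi(y)}\,dy.
\end{align*}
The functions of the first kind with $\varphi\in\sigma$ span
$\theta^Y(\sigma)$. The index $\FO^Y(\sigma)$ is the least dimension of a
space in the Witt tower of $Y$ for which this lift is non-zero, and
$\LO(\sigma)=\min_Y\FO^Y(\sigma)$.

\section{Two known results on theta lifts}\label{sec:recall}

In the mixed model, an element $\Phi$ of $\cS_{X_a,Y}$ is a function on
$Y(\A)^a$ with values in $\cS_{X,Y}$. The map $\Phi\mapsto\Phi(0)$ is onto
$\cS_{X,Y}$.

\begin{thm}[{\cite{Ral84}, \cite[Prop.~3.1]{Wu13}}]\label{thm:tower}
Let $\xi$ be a cusp form on $G(Y)$. The constant term of
$\theta^{X_a}(\cdot,\xi,\Phi)$ along $Q_a$ takes at $m_a(x)hk$ the value
\[
 \chi(\det x)|\det x|^{\dim Y/2}\,
 \theta^X\bigl(h,\xi,(\omega(k)\Phi)(0)\bigr).
\]
The analogous formula holds with $X$ and $Y$ exchanged. In particular the
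first non-zero lift of $\sigma$ in a Witt tower consists of cusp forms.
\end{thm}

Next let $W$ be a split skew-Hermitian space of dimension $2N$, and let
$P\subset G(W)$ stabilise a Lagrangian $\Delta$. Let $\Psi_s$ be a standard
section, finite under the maximal compact subgroup, with
\[
 \Psi_s(pg)=\chi(\det p|_\Delta)\,\bigl|\det p|_\Delta\bigr|^{s+N/2}\Psi_s(g)
 \qquad(p\in P(\A)).
\]
Write $E^P(g,\Psi_s)$ for its Siegel Eisenstein series.

For $\dim Y<N$ and $\Phi\in\cS_{W,Y}$, use the trivial character for the
splitting over $G(Y)$. The regularised theta integral of \cite{Ich04} is
\[
 I_Y(g,\Phi)=\int_{[G(Y)]}\theta_{W,Y}(g,y,\omega(\alpha)\Phi)\,dy .
\]
Here $\alpha$ is an element of total integral $1$ in the Hecke algebra of
$G(Y)$ at a finite place. It is chosen so that the integrand decreases
rapidly in $y$, with bounds of moderate growth in $g$. The result is linear
in $\Phi$.

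\begin{thm}[Tan, Ichino]\label{thm:SW}
The poles of $E^P(g,\Psi_s)$ in $\Re s>0$ are simple and lie among the points
$\half(N-m)$, where $0\le m<N$ and $m\equiv\epsilon_\chi\pmod2$. The residues
at $\half(N-m)$ span the same space as the functions $I_Y(\cdot,\Phi)$, where
$Y$ runs over the Hermitian spaces of dimension $m$.
\end{thm}

The first assertion is from \cite{Tan99}. The second is the regularised
Siegel--Weil formula \cite[Theorem~4.1]{Ich04}, the unitary analogue of
\cite{KR94}. See \cite{GQT14} for its formulation with arbitrary $\Phi$, and
the section on Ichino's formula in \cite{BMM16} for its formulation in terms
of residues of arbitrary sections. Theorem~\ref{thm:SW} is not used for
Theorem~\ref{thm:A}(1).

\section{Inner Products and Main Results}\label{sec:main}

\subsection{A first occurrence gives a pole}\label{sec:short}

For functions $f,f'$ on $N_1(\A)Q_1(F)\lmod G(X_1)(\A)$ put
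\[
 (f,f')=\int_K\int_{[G(X)]}f(hk)\overline{f'(hk)}\,dh\,dk .
\]

\begin{lemma}\label{lem:MS}
Let $s_0$ be real. Let $\Theta$ be a smooth function of moderate growth on
$[G(X_1)]$ whose constant term along $Q_1$ satisfies
$\Theta_{Q_1}(m_1(t)g)=\chi(t)|t|^{\rho-s_0}\Theta_{Q_1}(g)$. Then, for a
suitable Haar measure, we have the identity of meromorphic functions
\begin{multline}\label{eq:MS}
 \int_{[G(X_1)]}\Lambda^cE(g,f_s)\overline{\Theta(g)}\,dg\\
 =(f_s,\Theta_{Q_1})\frac{c^{s-s_0}}{s-s_0}
 -(M(s)f_s,\Theta_{Q_1})\frac{c^{-s-s_0}}{s+s_0}.
\end{multline}
\end{lemma}

\begin{proof}
We may take $\Re s$ large. The left side unfolds to
\[
 \int_{Q_1(F)\lmod G(X_1)(\A)}
 \bigl(f_s(g)1_{|t_g|\le c}-M(s)f_s(g)1_{|t_g|>c}\bigr)
 \overline{\Theta(g)}\,dg .
\]
Write $g=u\,m_1(t)hk$, with $u$ in a compact set and $h$ in a Siegel set.
Then $dg=|t|^{-2\rho}du\,d^\times t\,dh\,dk$, and
$\Theta(g)\ll(|t|+|t|^{-1})^R\|h\|^R$ for some $R$. The two sections are cusp
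forms in $h$, and they have sizes $|t|^{\rho+\Re s}$ and $|t|^{\rho-\Re s}$
in $t$. So the integral converges absolutely, which justifies the unfolding.

Integration over $u$ replaces $\Theta$ by $\Theta_{Q_1}$. Integration over
$h$ and $k$ gives the two pairings. The remaining integrals are
$\int_0^c r^{s-s_0}d^\times r$ and $\int_c^\infty r^{-s-s_0}d^\times r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Let the first occurrence be at $Y$, so that $\half\dim Y=\rho-s_0$. Choose
$\varphi\in\sigma$ and $\Phi'\in\cS_{X,Y}$ with
$\xi=\theta^Y(\cdot,\varphi,\Phi')\ne0$. This is a cusp form, and Fubini's
theorem gives
\begin{equation}\label{eq:adj}
 \int_{[G(X)]}\theta^X(h,\xi,\Phi')\overline{\varphi(h)}\,dh
 =\int_{[G(Y)]}|\xi(y)|^2dy>0 .
\end{equation}
Choose $\Phi\in\cS_{X_1,Y}$ with $\Phi(0)=\Phi'$, and put
$\Theta=\theta^{X_1}(\cdot,\xi,\Phi)$. By Theorem~\ref{thm:tower},
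Lemma~\ref{lem:MS} applies to $\Theta$.

For each $k\in K$, project $h\mapsto\Theta_{Q_1}(hk)$ to $\sigma$ by the
Petersson pairing. This makes sense because $\Theta$ is $K$-finite and
$\sigma$ is admissible. The projections form the restriction to $K$ of a
standard section $f_s$, which is non-zero at $k=1$ by \eqref{eq:adj}. Thus
$(f_s,\Theta_{Q_1})=(f_s,f_s)$ is a positive constant, and the first term on
the right of \eqref{eq:MS} has a pole at $s_0$.

Suppose that $E(\cdot,f_s)$ is holomorphic at $s_0$. Then so is the left side
of \eqref{eq:MS}. So is the second term on the right, because $s_0\neq0$.
This is a contradiction.
\end{proof}

\subsection{From a pole to a theta lift}

Let $a\ge1$ and $N=n+a$. Let $X^-$ be $X$ with its form negated, and put
\[
 W=X_a\oplus X^-,\qquad \Delta=\ell_a\oplus\{(x,x):x\in X\}.
\]
Let $\iota:G(X_a)\times G(X)\to G(W)$ be the inclusion. For
$\varphi\in\sigma$ consider the doubling integral
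\[
 Z(g,\Psi_s,\varphi)=\int_{[G(X)]}E^P(\iota(g,h),\Psi_s)\,
 \chi^{-1}(\det h)\varphi(h)\,dh .
\]
It is meromorphic in $s$. We say that $Z$ has a pole at a point if it does
for some choice of data. In the next two propositions, which are proved in
Sec.~\ref{sec:comp}, we fix $s_0>0$ and put
\[
 m=n+1-2s_0,\qquad s_1=s_0+\half(a-1)=\half(N-m).
\]

\begin{prop}\label{prop:theta}
\leavevmode
\begin{enumerate}
\item If $Z$ has a pole at $s_1$, then $\LO(\sigma)\le m$.
\item If $\FO^Y(\sigma)=m$ for some $Y$, then $Z$ has a pole at $s_1$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:eis}
\leavevmode
\begin{enumerate}
\item If $E_a$ has a pole at $s_1$, and
$L^S(s_0+a,\sigma\times\chi^{-1})\ne0$ for all large $S$, then $Z$ has a pole
at $s_1$.
\item Suppose that $Z$ has a pole at $s_1$ and that $s_0+a>\half(n-1)$. Then
for every large $S$ there is a section $f_s$, holomorphic near $s_1$, such
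that
\[
 L^S\bigl(s+\half(a+1),\sigma\times\chi^{-1}\bigr)E_a(g,f_s)
\]
has a pole at $s_1$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2) and (3)]
Take $a=1$, so that $s_1=s_0$. If $\LO(\sigma)<m$, part (1) gives a pole
larger than $s_0$. Hence $\LO(\sigma)\ge m$. Under \eqref{eq:NV},
Propositions~\ref{prop:eis}(1) and \ref{prop:theta}(1) give
$\LO(\sigma)\le m$.

Now suppose that $\LO(\sigma)=m$ and $s_0>\half(n-3)$. By
Propositions~\ref{prop:theta}(2) and \ref{prop:eis}(2), the product
$L^S(s+1,\sigma\times\chi^{-1})E(g,f_s)$ has a pole at $s_0$ for every large
$S$ and a suitable holomorphic $f_s$. The pole of $E(g,f_s)$ is at most
simple, so \eqref{eq:NV} holds. This paragraph does not use the maximality of
$s_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For every $s_0>0$ we have $s_0+a>\half(n+1)$. By \eqref{eq:abs} and
Proposition~\ref{prop:eis}, $E_a$ and $Z$ therefore have the same real poles
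to the right of $\half(a-1)$. Write $\LO(\sigma)=n+1-2s'$. By
Proposition~\ref{prop:theta}(1), each such pole is at most $s'+\half(a-1)$.
By Proposition~\ref{prop:theta}(2), the point $s'+\half(a-1)$ is itself a
pole when $s'>0$. Both implications follow.
\end{proof}

\section{Computation of the Doubling Integral}\label{sec:comp}

\subsection{The residue of $Z$}

We have $\cS_{W,Y}=\cS_{X_a,Y}\otimes\overline{\cS_{X,Y}}$. For
$\Phi=\Phi_1\otimes\overline{\Phi_2}$, the compatibility of the splittings
\cite[Prop.~2.2]{HKS96} gives
\[
 \theta_{W,Y}(\iota(g,h),y,\Phi)
 =\theta_{X_a,Y}(g,y,\Phi_1)\,\chi(\det h)\,
 \overline{\theta_{X,Y}(h,y,\Phi_2)}.
\]
Suppose that $\dim Y<N$ and that $\xi=\theta^Y(\cdot,\varphi,\Phi_2)$ is a
cusp form, possibly zero. Integrating the last formula against
$\chi^{-1}(\det h)\varphi(h)$ gives
$\theta_{X_a,Y}(g,y,\Phi_1)\overline{\xi(y)}$, which is integrable over
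$[G(Y)]$. Replacing $\Phi$ by $\omega(\alpha)\Phi$ convolves this function
with $\alpha$, and so does not change its integral. By Fubini's theorem,
\begin{equation}\label{eq:seesaw}
 \int_{[G(X)]}I_Y(\iota(g,h),\Phi)\chi^{-1}(\det h)\varphi(h)\,dh
 =\theta^{X_a}(g,\xi,\Phi_1).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
Residues may be taken under the integral defining $Z$, since $\varphi$
decreases rapidly. By Theorem~\ref{thm:SW}, the residues of $Z$ at $s_1$ span
the same space as the left sides of \eqref{eq:seesaw} with $\dim Y=m$.

If $\LO(\sigma)>m$, every such $\xi$ is zero, so $Z$ has no pole at $s_1$.
If the first occurrence in a tower is at $Y$ and $\dim Y=m$, we can take
$\xi$ to be a non-zero cusp form. Its lift to $G(X)$ is non-zero by
\eqref{eq:adj}. By Theorem~\ref{thm:tower}, the right side of
\eqref{eq:seesaw} is then non-zero for some $\Phi_1$.
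\end{proof}

\subsection{The unfolding of $Z$}

Let $\Re s$ be large. The terms $\Psi_s(\gamma\,\cdot)$ of $E^P$ are indexed
by the rational Lagrangians $L=\gamma^{-1}\Delta$. We group them into
$G(X)(F)$-orbits. Put $D=L\cap X^-$.

Suppose that $D\ne0$. Let $U$ be the unipotent radical of the stabiliser of
$D$ in $G(X)$. We have $L\subset X_a\oplus D^\perp$, and $U$ acts trivially
on $D^\perp/D$. So $U$ is a normal subgroup of the stabiliser of $L$ in
$G(X)$, and it acts on $L$ with determinant $1$. The contribution of the
orbit of $L$ therefore has the inner integral $\int_{[U]}\varphi(uh)\,du=0$.

Suppose that $D=0$. Then $\ell=L\cap X_a$ is the orthogonal complement of the
projection of $L$ to $X_a$, so it is isotropic of dimension $a$. Moreover $L$
is the graph of a map $\ell^\perp\to X$ that induces an isometry
$\ell^\perp/\ell\to X$. Hence these $L$ are the spaces
$\iota(\gamma,\eta)^{-1}\Delta$, where $\gamma$ runs over representatives of
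$Q_a(F)\lmod G(X_a)(F)$ and $\eta$ runs over $G(X)(F)$.

Unfolding the sum over $\eta$ gives $Z(g,\Psi_s,\varphi)=E_a(g,f^\sharp_s)$,
where, in vector-valued notation,
\begin{equation}\label{eq:sharp}
 f^\sharp_s(g)=\int_{G(X)(\A)}\Psi_s(\iota(g,h))\chi^{-1}(\det h)\,
 \sigma(h)\varphi\,dh .
\end{equation}
For $q\in Q_a$ with Levi component $m_a(x)h_0$, the element $\iota(q,h_0)$
lies in $P$ and has determinant $\det x\det h_0$ on $\Delta$. It follows that
$f^\sharp_s\in\cA_a(s,\chi,\sigma)$.

Let $S$ be a finite set of places of $F$ containing the archimedean ones,
outside which all data are unramified. The restriction of $\Psi_s$ to
$G(X\oplus X^-)$ is a Siegel section with parameter $s+\half a$. So for
$v\notin S$ the local factor of \eqref{eq:sharp} is the normalised spherical
section times the unramified doubling zeta integral at $s+\half a$. That
integral is evaluated in \cite{GPSR87} and \cite[Theorem~3.1]{Li92}, and we
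obtain
\begin{equation}\label{eq:basic}
 Z(g,\Psi_s,\varphi)=
 \frac{L^S\bigl(s+\half(a+1),\sigma\times\chi^{-1}\bigr)}{d^S(s)}\,
 E_a(g,f^\sharp_{S,s}\otimes f^S_s).
\end{equation}
Here $f^S_s$ is the normalised spherical section outside $S$, the section
$f^\sharp_{S,s}$ is given by \eqref{eq:sharp} with $\A$ replaced by
$F_S=\prod_{v\in S}F_v$, and
\[
 d^S(s)=\prod_{j=1}^n
 L^S\bigl(2s+a+j,\varepsilon_{E/F}^{\epsilon_\chi+n-j}\bigr).
\]
Note that $d^S(s_1)\ne0,\infty$ and that $s_1+\half(a+1)=s_0+a$.

\begin{proof}[Proof of Proposition~\ref{prop:eis}]
(1) For $S$ large, the pole is attained by a standard section
$f_{S,s}\otimes f^S_s$. By Lemma~\ref{lem:span} below, $f_{S,s}$ is a finite
combination of sections $f^\sharp_{S,s}$ with coefficients holomorphic near
$s_1$. By \eqref{eq:basic} and the hypothesis on $L^S$, its Eisenstein series
is a finite combination of integrals $Z$ with coefficients holomorphic near
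$s_1$. One of these integrals must have a pole.

(2) The inequality $s_0+a>\half(n-1)$ says that $s_1+\half N>n-1$. So
$f^\sharp_{S,s}$ is holomorphic near $s_1$ by Lemma~\ref{lem:conv} below, and
the claim follows from \eqref{eq:basic}.
\end{proof}

\section{On Convergence of the Local Integrals}\label{sec:conv}

Let $\delta$ generate the line $\bigwedge^N\Delta$. For each place $w$ of $E$
above $S$, choose a norm $\|\ \|_w$ on $\bigwedge^N(W\otimes_EE_w)$ that is
invariant under the maximal compact subgroup. We take it to be a lattice norm
at finite places, a Euclidean norm at real places, and the square of a
Hermitian norm at complex places. Put
\[
 \nu_w(h)=\|\iota(1,h)^{-1}\delta\|_w,\qquad \nu=\prod_w\nu_w .
\]
The Iwasawa decomposition of $G(W)(F_S)$ gives, locally uniformly in $s$,
\begin{equation}\label{eq:bound}
 \Psi_s(\iota(k,h))\ll\nu(h)^{-\Re s-N/2}
 \qquad(k\in K_S,\ h\in G(X)(F_S)).
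\end{equation}

\begin{lemma}\label{lem:conv}
The function $\nu^{-A}$ is integrable on $G(X)(F_S)$ for $A>n-1$. Hence
$f^\sharp_{S,s}$ is holomorphic for $\Re s+\half N>n-1$.
\end{lemma}

\begin{proof}
We work at one place $v$. In a suitable basis, the non-zero coordinates of
$\iota(1,h)^{-1}\delta$ are, up to sign, the minors of $h^{-1}$ of all sizes,
including the empty minor $1$. Let $t_1,\dots,t_r$ be the Cartan coordinates
of $h$ in the positive chamber. Here $r=n$ if $v$ splits in $E$, and
otherwise $r$ is the Witt index of $X_v$. With the absolute value of $E_w$,
we get
\[
 \prod_{w\mid v}\nu_w(h)\asymp T:=\prod_{i=1}^r\max(|t_i|,|t_i|^{-1}).
\]
The Haar measure has density $O(\prod_i|t_i|^{n+1-2i})=O(T^{n-1})$ in these
coordinates. This proves the first claim. The second follows from
\eqref{eq:bound}, since $\sigma$ is unitary.
\end{proof}

\begin{lemma}\label{lem:span}
Let $s_1$ be real. Every standard section $f_{S,s}$ is a finite combination,
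with coefficients holomorphic near $s_1$, of sections $f^\sharp_{S,s}$ whose
defining integrals converge absolutely for $\Re s>s_1-1$.
\end{lemma}

\begin{proof}
Call the data $(\Psi,\varphi)$ \emph{good} if the integral converges as
stated. Restrict all sections to $K_S$. Let $V$ be a finite sum of
$K_S$-isotypic subspaces containing $f_{S,s}$; it has finite dimension. We
can project $f^\sharp_{S,s}$ to $V$ by applying the corresponding idempotent
to $\Psi_s$ through $\iota(K_S,1)$. This produces holomorphic sections
$\Psi_s$, for which \eqref{eq:basic} remains valid, and it preserves
goodness. By Cramer's rule, it suffices to show that the projections of the
$f^\sharp_{S,s_1}$ with good data span $V$. Given $0\ne\lambda\in V$, we must
therefore find good data such that
\[
 \int_{K_S}\langle f^\sharp_{S,s_1}(k),\lambda(k)\rangle\,dk
 =\int_{K_S}\int_{G(X)(F_S)}J(k,h)\,dh\,dk\ne0,
\]
where
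\[
 J(k,h)=\Psi_{s_1}(\iota(k,h))\chi^{-1}(\det h)
 \langle\sigma(h)\varphi,\lambda(k)\rangle .
\]

Choose $k_0$ with $\lambda(k_0)\neq0$, put $\varphi=\lambda(k_0)$, and choose
$\Psi$ with $\Psi_{s_1}(\iota(k_0,1))\ne0$. Then $J(k_0,1)\ne0$. The value
$J(k,h)$ depends only on the image of $\iota(k,h)$ in the compact space
$\cL=P(F_S)\lmod G(W)(F_S)$. Indeed, another pair with the same image has the
form $(qk,h_0h)$, where $q\in Q_a(F_S)\cap K_S$ has component $h_0$ in
$G(X)$, and the transformation factors of $\Psi$, $\chi^{-1}$ and $\lambda$
cancel.

We now multiply $\Psi$ by a function on $\cL$ that forces convergence. Let
$\pr:\bigwedge^NW\to\bigwedge^NX_a$ be the projection, and define functions
on $\cL$ by
\[
 p_w(g)=\|\pr(g^{-1}\delta)\|_w\big/\|g^{-1}\delta\|_w .
\]
Since $\pr(\iota(k,h)^{-1}\delta)=k^{-1}\pr(\delta)\ne0$, we have
$p_w(\iota(k,h))\asymp\nu_w(h)^{-1}$. Let $p$ be the product of $p_w^{2j}$
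over the archimedean $w$ and of the characteristic functions of
$\{p_w\ge p_w(\iota(k_0,1))\}$ over the finite $w$. The former factors are
polynomial on the maximal compact subgroup $K'$ of $G(W)(F_S)$, and the
latter are locally constant. So $p$ is $K'$-finite. It is positive at
$\iota(k_0,1)$, and $p(\iota(k,h))\ll\nu(h)^{-2j}$.

Take $j$ large. By \eqref{eq:bound} and Lemma~\ref{lem:conv}, the data
$(up\Psi,\varphi)$ are good for every $K'$-finite function $u$ on $\cL$, and
$pJ\,dh\,dk$ is a finite measure. Its push-forward $\mu$ to $\cL$ is
non-zero, because $pJ$ is constant on the fibres and is non-zero near
$(k_0,1)$. The $K'$-finite functions are dense in $C(\cL)$, so
$\int u\,d\mu\ne0$ for one of them. The data $(up\Psi,\varphi)$ then have the
required property.
\end{proof}

\section{A Counterexample}\label{sec:example}

Take $E$, $X$ and $\sigma$ as in Theorem~\ref{thm:B}. The space $X$ is
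anisotropic, so $\sigma$ is cuspidal. The field $E$ has class number one and
units $\pm1$. Let $\eta$ be the quadratic character of
$(\mathcal{O}_E/\sqrt{-7})^\times=\mathbb{F}_7^\times$. As $\eta(-1)=-1$, the
formula
\[
 \chi((\beta))=\eta(\beta)\,\beta^3/(\beta\bar\beta)^{3/2}
\]
defines a unitary Hecke character of conductor $(\sqrt{-7})$. On positive
integers it is the Legendre symbol modulo $7$. Thus
$\chi|_{\A^\times}=\varepsilon_{E/\QQ}$ and $\epsilon_\chi=1$. All data are
unramified outside $S_0=\{\infty,7\}$.

Let $L(s,\chi)=L(s,\chi^{-1})$ be the finite part of its $L$-function. By
Hecke's theorem \cite[Theorem~3.8]{IK04}, the function
$\Lambda(s)=(7/2\pi)^s\Gamma(s+\frac32)L(s,\chi)$ is entire and satisfies
$\Lambda(s)=w(\chi)\Lambda(1-s)$, where
\[
 w(\chi)=\frac{i^{-3}}{\sqrt7}\sum_{b\bmod 7}\Bigl(\frac b7\Bigr)
 e^{4\pi ib/7}=i^{-3}\Bigl(\frac27\Bigr)i=-1 .
\]
Since $L(\frac32,\chi)\ne0$, we conclude that
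\begin{equation}\label{eq:values}
 L(\half,\chi)=0,\qquad L(-\half,\chi)\ne0 .
\end{equation}
The Satake parameters of the trivial representation give
\begin{equation}\label{eq:Ltriv}
 L^S(s,\sigma\times\chi^{-1})=L^S(s-1,\chi)L^S(s,\chi)L^S(s+1,\chi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{There is a pole at $\half$.} Let $f_s=\otimes f_{v,s}$ be the
normalised spherical section outside $S_0$. The Gindikin--Karpelevich formula
gives for $M(s)$ the unramified factor
\[
 \frac{L^{S_0}(s,\sigma\times\chi^{-1})\,
       L^{S_0}(2s,\chi|_{\A^\times}\varepsilon_{E/\QQ}^{3})}
      {L^{S_0}(s+1,\sigma\times\chi^{-1})\,
       L^{S_0}(2s+1,\chi|_{\A^\times}\varepsilon_{E/\QQ}^{3})}.
\]
By \eqref{eq:Ltriv}, it follows that
\begin{equation}\label{eq:GK}
 M(s)f_s(1)=\frac{L(s-1,\chi)\,\zeta^{S_0}(2s)}
 {L(s+2,\chi)\,\zeta^{S_0}(2s+1)}
 \prod_{v\in S_0}\int_{N_1(\QQ_v)}f_{v,s}(w_0^{-1}u)\,du .
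\end{equation}
The quotient has a pole at $s=\half$ by \eqref{eq:values}.

At $7$, choose a compact open subgroup $U$ of $N_1(\QQ_7)$. Take the section
supported on $Q_1(\QQ_7)w_0^{-1}U$ and equal to $1$ on $w_0^{-1}U$. Its
integral is a non-zero constant. At $\infty$, the group $Q_1$ is a minimal
parabolic subgroup of $\mathrm{U}(4,1)$, so the integral converges absolutely
for $\Re s>0$. At $s=\half$ it is a non-zero functional on continuous
sections, bounded for the supremum norm on $K_\infty$. It is therefore
non-zero on some $K_\infty$-finite section. With these choices $M(s)f_s$ has
a pole at $\half$, and hence so does $E(g,f_s)$.

\emph{There is no lift in dimension $1$.} A non-zero lift would give a
non-zero $G(X)(\A)$-invariant functional on the Weil representation. The
prime $2$ splits in $E$. Up to a unitary character,
$G(X)(\QQ_2)=\GL_3(\QQ_2)$ acts on the Schwartz space of $\QQ_2^3$ by
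$\Phi(x)\mapsto|\det h|_2^{-1/2}\Phi(h^{-1}x)$. The group $\SL_3(\QQ_2)$ has
two orbits on $\QQ_2^3$, so its invariant distributions are spanned by the
Dirac measure at $0$ and the Haar measure. On these, $\GL_3(\QQ_2)$ acts by
characters that are not unitary. So there is no invariant functional.

\emph{There is no lift in dimension $3$.} Otherwise $\LO(\sigma)=3$. Apply
Propositions~\ref{prop:theta}(2) and \ref{prop:eis}(2) with $n=3$, $a=1$ and
$s_0=\half$; the required inequality is $\frac32>1$. They show that
$L^S(s+1,\sigma\times\chi^{-1})E(g,f_s)$ has a pole at $\half$ for some
holomorphic section. But the first factor vanishes there by
\eqref{eq:values} and \eqref{eq:Ltriv}, and the second has at most a simple
pole. This is a contradiction.

Only odd dimensions are compatible with $\chi$, so $\LO(\sigma)\ge5$.
\end{proof}

\begin{rmk}
The last step can be checked independently of our propositions. By the Rallis
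inner product formula \cite{Yam14}, a first occurrence in dimension $n$
forces the complete $L$-function $L(s,\sigma\times\chi^{-1})$ to be non-zero
at $\half$. In the example its archimedean factor is finite there, and its
finite part is $L(-\half,\chi)L(\half,\chi)L(\frac32,\chi)=0$.
\end{rmk}

\begin{rmk}\label{rmk:error}
Proposition~2.1 of \cite{JW16} claims that a maximal pole $s_0>0$ of
$E(g,f_s)$ gives a pole of $E_a$ at $s_0+\half(a-1)$ for every $a$. In the
example this fails for $a=2$: by the proof of Theorem~\ref{thm:C}, $E_2$ has
no real pole to the right of $\half$. The argument in \cite{JW16} infers that
an intertwining operator is bijective from a bound which only shows that it
is holomorphic. For $a=2$ that operator is induced from $M(s_0+1)$, which may
vanish. In the example the local intertwining integrals converge for
$\Re s>1$, so the factor $L(s-1,\chi)$ in \eqref{eq:GK} gives
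$M(\frac32)=0$. We have not examined the corresponding statements for other
classical groups.
\end{rmk}

\end{document}
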